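# Conjugacy growth functions of elementary amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which functions are conjugacy growth functions of infinite, finitely generated, elementary amenable groups. Up to equivalence, they are exactly the nondecreasing functions that are at least linear and at most exponential. Each is realized by a two-generator extension of Hall's universal locally finite group by $\mathbb Z$. The construction makes the cocentralizers trivial, which reduces counting classes to counting element orders. We then prescribe the number of orders at every scale.

## 1. Introduction

The conjugacy growth function $c_G(n)$ of a finitely generated group $G$ counts the conjugacy classes that meet the ball of radius $n$. Write $f\preceq g$ if $f(n)\le Cg(Cn)$ for some constant $C$, and $f\sim g$ if $f\preceq g\preceq f$. Up to this equivalence, $c_G$ does not depend on the generators.

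Conjugacy growth is well understood at two extremes. For solvable groups [1, 10] and linear groups [2], it is exponential unless the group is virtually nilpotent. For arbitrary groups it can be bounded [15], and Hull and Osin [11] solved the realization problem: every nondecreasing function bounded by an exponential occurs. They use small cancellation over relatively hyperbolic groups, which gives no control over amenability.

Elementary amenable groups were expected to lie at the first extreme. Chou [5] proved that their word growth is polynomial or exponential. Guba and Sapir [6, Conjecture 2.1] conjectured that an amenable group of exponential growth has exponential conjugacy growth, and that one of polynomial conjugacy growth is virtually nilpotent. Breuillard and Cornulier [1, Problem 1.3] singled out the elementary amenable case.

In this paper we solve the realization problem for this class. **A function is equivalent to the conjugacy growth function of an infinite, finitely generated, elementary amenable group if and only if it is equivalent to a nondecreasing function $f$ with $n\preceq f\preceq 2^n$** (Corollary 7.2). So $n^\alpha$ occurs for every real $\alpha\ge1$, and $\exp(n^\alpha)$ for every $0<\alpha\le1$. Functions that oscillate between linear and exponential occur as well. In particular, the expected dichotomy fails. We do not decide which sublinear functions occur for amenable groups that are not elementary amenable.

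Our starting point is the lemma that Murray [12] uses to find conjugacy classes in maximal parabolic subgroups. Let $G=U\rtimes L$ and $h\in L$. The *cocentralizer* $C^U(h)$ is the set of orbits of $U$ on itself under $z\cdot u=zu(hzh^{-1})^{-1}$. In [12] the group $U$ is abelian, and this set is $U/[U,h]$.

**Lemma 1.1.** *The classes of $G$ that meet $Uh$ correspond bijectively to the orbits of $C_L(h)$ on $C^U(h)$.*

Indeed, for $z,u\in U$ and $k\in L$, the element $(zk)(uh)(zk)^{-1}$ lies in $Uh$ exactly when $k\in C_L(h)$, and it then equals $(z\cdot kuk^{-1})h$.

We take $L=\mathbb Z$ and use this lemma to design $U$. For $h\ne1$ the cocentralizer will be a point, and for $h=1$ it will be the set of element orders. Sections 3 to 5 meet finitely many of these requirements inside a wreath product. Section 6 produces short words of many different orders. Its length bound is independent of the wreath product, and this is what allows control at every scale. In Section 7 we pass to a limit, and Section 8 gives an application to residually finite groups.

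Several ideas come from earlier work. Encoding generators in a sparse sequence goes back to B. H. and H. Neumann [13]. Groups that are (locally finite)-by-cyclic are built as limits in [14]. Brieussel and Zheng [4] use two distant lamps to make a relation change at a chosen scale. Regular representations are used to conjugate finite subgroups in [9].

## 2. Notation

Let $F$ be free on $a,t$, and put $a_j=t^jat^{-j}$. The $a_j$ freely generate a normal subgroup $K$. For real $n\ge0$ let $K_n=\langle a_j:|j|\le n\rangle$. This subgroup contains every element of $K$ of length at most $n$ in $a,t$.

Let $T$ be a group, called the *alphabet*. A sequence $\xi\in T^{\mathbb Z}$ defines a homomorphism
$$K\to T^{\mathbb Z},\qquad w\mapsto w^\xi,\qquad a_j^\xi(i)=\xi(i+j).$$
Its image is $U_\xi$, and its kernel consists of the *relators* of $\xi$. With $t$ acting by the shift, $G_\xi=U_\xi\rtimes\langle t\rangle$ is a quotient of $F$. The *order of $w$ in $\xi$* is the order of $w^\xi$. For $w\in K_n$, the entry $w^\xi(i)$ depends only on the *window* $\xi(i-n),\dots,\xi(i+n)$.

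We write $\xi\equiv_n\xi'$ if the two sequences have the same relators in $K_n$, and use the same notation for quotients of $F$. The product $\xi\times\xi'$ is the sequence of pairs of entries. Its relators are the common relators of its factors. Two finite tuples $(w_k),(w'_k)$ in $K$ *match* in $\xi$ if $w_k^\xi\mapsto (w'_k)^\xi$ extends to an isomorphism between the subgroups they generate.

A *pattern* is a sequence $\xi$ over a finite group that differs from a periodic sequence $\eta$, its *background*, in a finite nonempty set of places. A pattern has finitely many windows of each length, so $U_\xi$ is locally finite. Every window of $\eta$ occurs in $\xi$, so relators of $\xi$ are relators of $\eta$.

A pattern is *flexible* if every nontrivial element of the finite group $U_\eta$ has infinitely many conjugates under $U_\xi$ in $T^{\mathbb Z}$. Finite products of flexible patterns are flexible.

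A pattern is *full of period $P$* if $T$ is an alternating group of degree at least 5, and $U_\xi$ consists of all sequences that agree with a $P$-periodic sequence outside a finite set. Full patterns are flexible, because $T$ has trivial center.

*Hall's universal group* [9] is the unique countable locally finite group that contains every finite group and in which isomorphic finite subgroups are conjugate. It is simple, and its elements of equal order are conjugate.

Finally, $\exp T$ denotes the exponent of $T$, and $\tau(m)$ the number of divisors of $m$.

## 3. Centralizers in symmetric groups

We first enlarge the alphabet so that the background has a large centralizer.

**Lemma 3.1.** *Let $B\ne1$ be a finite group, and let $A\le B$ contain no nontrivial normal subgroup of $B$. For even $d\ge6$, let $B$ act on $\Omega=B\times\{1,\dots,d\}$ by left multiplication. Put $S=\operatorname{Alt}(\Omega)$, and let $C$ be the centralizer of $A$ in $\operatorname{Sym}(\Omega)$. Then:*

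*(a) $B\le S$, and every isomorphism between subgroups of $B$ is induced by conjugation in $S$.*

*(b) The $C$-conjugates of $B$ generate $S$.*

*Proof.* Two free actions of a group on the finite set $B$ are conjugate in $\operatorname{Sym}(B)$. As $d$ is even, $\operatorname{Sym}(B)$ acts on $\Omega$ by even permutations. This proves (a).

Put $H=\langle B,C\rangle$. For $Y\subseteq B$ and $\sigma\in\operatorname{Alt}(d)$, let $\sigma_Y$ apply $\sigma$ to the second coordinate over $Y$ and fix all other points. Then $\sigma_{Ab^{-1}}\in C$, and conjugating by $b$ gives $\sigma_{bAb^{-1}}\in H$. Also
$$[\sigma_Y,\sigma'_{Y'}]=[\sigma,\sigma']_{Y\cap Y'}.$$
The conjugates of $A$ intersect trivially and $\operatorname{Alt}(d)$ is perfect. So $H$ contains the alternating group of the fiber over $1$, and hence that of every fiber.

For $b\in B$, the involution exchanging $(x,1)$ and $(xb,4)$ for all $x\in A$ lies in $C$. It conjugates a 3-cycle on $(1,1),(1,2),(1,3)$ to one on $(b,4),(1,2),(1,3)$. Thus the 3-cycles in $H$ connect all of $\Omega$, and $H\ge S$.

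The group generated in (b) is a nontrivial subgroup of $S$ normalized by $H$, so it is $S$. ∎

**Lemma 3.2.** *Let $\xi$ be a flexible pattern with background $\eta$, and let $r\ge0$. There are alternating groups $S$ of arbitrarily large degree, each with a pattern $\tilde\xi$ over $S$ and a group $C\le\operatorname{Aut}S$, such that:*

*(a) $\tilde\xi$ and $\xi$ have the same relators.*

*(b) $C$ fixes every entry of the background $\tilde\eta$, and the $C$-images of the entries of $\tilde\xi$ generate $S$.*

*(c) If $\xi\equiv_r\eta$ and tuples $(w_k),(w_k')$ in $K_r$ match in $\xi$, then $(w_k^{\tilde\xi}(i))_k$ and $((w_k')^{\tilde\xi}(i))_k$ are conjugate in $S$ for every $i$.*

*Proof.* For large $m$ put $\tilde\xi(i)=(\xi(i-m),\dots,\xi(i+m))$, and define $\tilde\eta$ likewise. Then (a) holds.

The entries of $\tilde\xi$ generate the group $B$ of restrictions of $U_\xi$ to $[-m,m]$. Those of $\tilde\eta$ generate the subgroup $A$ of restrictions of $U_\eta$. By flexibility, for large $m$ every nontrivial element of $A$ has more than $|U_\eta|\ge|A|$ conjugates in $B$. So Lemma 3.1 applies and gives (b).

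There is a finite interval outside which $w^\xi=w^\eta$ for all $w\in K_r$. For large $m$, every interval of length $2m+1$ contains a whole period outside it. So for $w\in K_r$, the equation $w^{\tilde\xi}(i)=1$ implies $w^\eta=1$. Under the hypothesis of (c), it therefore implies $w^\xi=1$. Hence evaluation at $i$ embeds the image of $K_r$ in $B$, and Lemma 3.1(a) gives (c). ∎

## 4. Generators for the base group

Conjugating sequences will be found one entry at a time. The next lemma will show that they lie in $U_\xi$.

**Lemma 4.1.** *Let $\xi$ be a pattern over an alternating group $S$ of degree at least 5, with $P$-periodic background $\eta$. Suppose the entries of $\eta$ generate $S$. Suppose also that the shift of $\eta$ by $k$ is an automorphic image of $\eta$ only when $P\mid k$. Then $\xi$ is full of period $P$.*

*Proof.* We use P. Hall's lemma [8]: finitely many surjections onto a nonabelian finite simple group are jointly surjective if no two differ by an automorphism. Applied to the maps $w\mapsto w^\eta(i)$ for $0\le i<P$, it shows that $U_\eta$ contains all $P$-periodic sequences.

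The maps $w\mapsto w^\xi(i)$ are also surjective. If two differed by an automorphism, then $\xi$ would be periodic and so equal to $\eta$. Hence $U_\xi$ projects onto $S^I$ for every finite set $I$.

Now $(a_0a_P^{-1})^\xi$ has finite nonempty support $I$, so its normal closure in $U_\xi$ is $S^I$. Shifting, we obtain all finitely supported sequences. The result follows because $w^\xi$ and $w^\eta$ agree outside a finite set. ∎

For example, let $\eta$ alternate between a 3-cycle and a 5-cycle in $\operatorname{Alt}(5)$. Changing one entry gives a full pattern.

Let $V(e)$ be the normal subgroup of $K$ generated by all $[v^e,w^e]$ with $v,w\in K$.

**Lemma 4.2.** *If $\xi$ is full over $S$ and $\exp S\nmid e$, then $V(e)$ maps onto $U_\xi$.*

*Proof.* The $e$th powers generate the nonabelian simple group $S$, and so do their commutators. The group $U_\xi$ is generated by copies of $S$. ∎

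## 5. Cocentralizers

We now send a given finite set of elements to the trivial point of $C^U(t^k)$. It is important that the new alphabet is chosen before the radius $R$.

**Proposition 5.1.** *Let $\xi$ be a flexible pattern with background $\eta$, and let $r\ge0$. There are alternating groups $S$ of arbitrarily large degree with the following property. For every integer $R\ge r$ there is a full pattern $\xi'$ over $S$, with background $\eta'$, such that:*

*(a) $\xi'\equiv_R\eta'\equiv_R\xi$.*

*(b) For $w\in K_R$ and $1\le k\le R$, the elements $wt^k$ and $t^k$ are conjugate under $U_{\xi'}$.*

*(c) If $\xi\equiv_r\eta$, then tuples in $K_r$ that match in $\xi$ are conjugate in $U_{\xi'}$.*

*Proof.* Take $S,\tilde\xi,C$ from Lemma 3.2, and let $P$ be a period of $\tilde\eta$. Choose a large multiple $M$ of $P\cdot R!$ with $M/3>2R+P$. After a shift by a multiple of $P$, we may assume $\tilde\xi=\tilde\eta$ outside $(M/3,2M/3)$.

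A *tile* is the restriction to $[0,M)$ of $c\circ\tilde\xi$ for some $c\in C$, or of $\tilde\eta$. The last is the *blank* tile. A *brick* is one tile repeated $\exp S$ times.

One period of $\eta'$ consists of the bricks for all $c\in C$, followed by a blank brick. Call its length $P'$. We obtain $\xi'$ by replacing a single blank brick with the brick for $c=1$.

Every tile agrees with $\tilde\eta$ outside its middle third. So each window of length $2R+1$ in $\xi'$ or $\eta'$ is a $C$-image of a window of $\tilde\xi$. Conversely, every window of $\tilde\xi$ of this length occurs in the tile for $c=1$. This proves (a).

The entries of $\eta'$ generate $S$. Consider the set $\{i:\eta'(i)\ne\eta'(i+P)\}$. It meets all nonblank tiles in the same nonempty set of positions, and misses the blank ones. So it has exactly one gap longer than $M$ in each period. A shift taking $\eta'$ to an automorphic image preserves this set, and is therefore a multiple of $P'$. By Lemma 4.1, $\xi'$ is full of period $P'$.

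For (b), put $\phi=w^{\xi'}$. The equation $z\phi t^kz^{-1}=t^k$ reads
$$z(i+k)=z(i)\phi(i).$$
Solve it with $z=1$ on the first $k$ places of one brick. The restriction of $\phi$ to a tile depends only on that tile, and $k\mid M$. So the product of $\phi$ along a residue class modulo $k$ in a brick is an $(\exp S)$th power, hence trivial.

Thus $z=1$ on the first $k$ places of every brick, and the restriction of $z$ to a brick depends only on that brick. So $z$ agrees with a $P'$-periodic sequence outside a finite set, and $z\in U_{\xi'}$.

For (c), Lemma 3.2(c) shows that the two tuples are conjugate in $S$ at each place $i$ of $\xi'$. Choose a conjugator $z(i)$ depending only on the window at $i$. Again $z\in U_{\xi'}$. ∎

## 6. Element orders

We construct patterns that change the orders of selected short words independently of each other.

### Virtually free groups

Two elements of infinite order are *commensurable* if they have conjugate nontrivial powers. We use the omnipotence theorem of Wise [17], as extended by Bridson and Wilton [3, Theorem 4.3]. Let $g_1,\dots,g_s$ be pairwise noncommensurable elements of infinite order in a finitely generated virtually free group. Then there is $\kappa$ such that, for any positive integers $n_i$, some finite quotient gives each $g_i$ order $\kappa n_i$.

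**Lemma 6.1.** *Let $\Lambda$ be finitely generated and virtually free. Let $g\in\Lambda$ have infinite order and be commensurable with none of $h_1,\dots,h_s$. Then $\Lambda$ has a virtually abelian quotient in which $g$ has infinite order and every $h_j$ has finite order.*

*Proof.* We may assume that the $h_j$ have infinite order and are pairwise noncommensurable. Let $\Lambda$ act cocompactly, without inversions, on a tree $\mathcal T$ with stabilizers of order at most $c$. By M. Hall's theorem [7], some nontrivial power of $g$ belongs to a basis of a free subgroup $M_0$ of finite index. Let $M_1$ be the normal core of $M_0$.

For each $n$, omnipotence gives a finite quotient in which $g$ has order $\kappa$ and every $h_j$ has order $\kappa n$. Let $M$ be the intersection of its kernel with $M_1$, and put $Q=\Lambda/M$. The $Q$-module $W=M^{\rm ab}\otimes\mathbb Q$ is the cycle space of the finite graph $\mathcal T/M$.

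Put $k=\kappa[\Lambda:M_1]$. The class $\gamma$ of $g^k$ in $W$ is nonzero, because its image in $M_0^{\rm ab}\otimes\mathbb Q$ is nonzero. It is supported on at most $\lambda$ edges, where $\lambda$ is the translation length of $g^k$ and is independent of $n$.

At most $c\lambda^2$ elements of $Q$ move this support to a set that shares an edge with it. So $\gamma$ has at least $|Q|/(c\lambda^2)$ translates with disjoint supports, and these are linearly independent.

Each $h_j$ has a positive power in $M$, whose class is fixed by the image of $h_j$ in $Q$. These classes therefore generate a submodule $W'$ of dimension at most $s|Q|/n$. For $n>sc\lambda^2$ we get $\gamma\notin W'$. Now factor $\Lambda$ by the kernel of $M\to W/W'$. ∎

### Full patterns

**Proposition 6.2.** *Let $\xi$ be a full pattern over $T$, and let $V\trianglelefteq K$ map onto $U_\xi$. There are positive integers $b,e,\ell^*$, with $\exp T\mid b\mid e$, for which the following holds. Call a power of 8 that is at least $\ell^*$ a scale. For each scale $\ell$ there are*

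- *flexible patterns $\zeta(\ell,j,q)$, for $1\le j\le\ell/10$ and $q\ge1$, and*
- *words $w(\ell,J)\in V\cap K_{2\ell}$ of length at most $11\ell$, for $J\subseteq\{1,\dots,\lfloor\ell/10\rfloor\}$,*

*with these properties:*

*(a) $\zeta(\ell,j,q)\equiv_{\ell/3}\xi$.*

*(b) The alphabet of $\zeta(\ell,j,q)$ has exponent dividing $eq$, and its $e$th powers commute.*

*(c) The order of $w(\ell',J)^b$ in $\zeta(\ell,j,q)$ is $q$ if $\ell'=\ell$ and $j\in J$, and is 1 otherwise.*

*Proof.* Let $\xi$ be full of period $P$, with background $\eta$. For $w\in K$ put $\partial w=w^\xi(w^\eta)^{-1}$. Put $m=3P$ and $N=T^m$. For a sequence $\phi$ over $T$, define the *block*
$$\phi[i]=(\phi(i),\dots,\phi(i+m-1))\in N.$$
Let $A\le N$ consist of the blocks of $P$-periodic sequences. It acts on $N$ by conjugation. The map $(v,h)\mapsto(vh^{-1})\cdot h$ is an isomorphism $N\times A\to N\rtimes A$. So $w\mapsto\partial w[i]\cdot w^\eta[i]$ is a homomorphism $K\to N\rtimes A$.

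The proof is in four steps.

**1. The alphabets.** Let $\alpha,\beta$ generate $T$. Choose $x\in V$ such that $x^\xi$ equals $\alpha$ on $[0,P)$, $\beta$ on $[P,2P)$, $\alpha\beta$ on $[2P,3P)$, and 1 elsewhere. Choose $y\in V$ such that $y^\xi$ has support $\{0\}$. Put $X=x^\xi[0]$.

Only the identity of $A$ centralizes $X$. No element of $A$ inverts $X$, since inverting $\alpha$, $\beta$ and $\alpha\beta$ would force $\alpha\beta=\beta\alpha$.

Form the virtually free group $\Lambda=(N_1*N_2)\rtimes A$, where the subscripts label two copies of $N$. Let $\mathcal E$ be the finite set of elements
$$X'_1\,v_2\,Y_1\,v_2^{-1},$$
where $X'$ is a block of $x^\xi$, $v\in N$, and $Y\in N$ has at most one nontrivial coordinate. Such an element has infinite order exactly when $X',v,Y$ are all nontrivial. If moreover $X'=X$, we call it *marked*, with *label* $v$.

A marked element $g$ is commensurable with no other $h\in\mathcal E$. For suppose it is commensurable with $h$. By the conjugacy theorem for free products, $g$ is a cyclic permutation of an $A$-conjugate of $h^{\pm1}$. Among the possible $X'$ and $Y$, only $X$ has all coordinates nontrivial. So $h$ is marked and the two syllables $X$ correspond. By the choice of $X$, the sign is positive and the conjugating element of $A$ is trivial. Hence $g=h$.

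For each marked $g$, apply Lemma 6.1 to $g$ and $\mathcal E\setminus\{g\}$ to get a quotient $\Lambda_g$. Choose $M\trianglelefteq\Lambda$ of finite index $b$, with free abelian image $M_g$ in every $\Lambda_g$, and with trivial image in $\Lambda_0=(N_1\times N_2)\rtimes A$. Then $\exp T\mid b$.

The image of $g^b$ in $M_g$ is the $c_g$th power of a primitive element, for some $c_g\ge1$. Put $e=b\prod_g c_g$.

For $Z\subseteq N\setminus\{1\}$, let $\Lambda(Z,q)$ be the image of $\Lambda$ in
$$\Lambda_0\times\prod_{\text{label}(g)\in Z}\Lambda_g/M_g^{c_gq}.$$
This finite group satisfies (b). For $h\in\mathcal E\cup N_2A$, the image of $h^b$ has order $q$ if $h$ is marked with label in $Z$, and is trivial otherwise.

**2. The words.** Choose $\rho\ge m$ such that $x,y\in K_\rho$ and $\xi[i]=\eta[i]$ for $|i|>\rho$. Take $\ell^*\ge100\rho+|x|+|y|$. For a scale $\ell$ and $\varepsilon_\ell,\dots,\varepsilon_{2\ell-1}\in\{0,1\}$, put
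$$u_\varepsilon=a_\ell^{\varepsilon_\ell}a_{\ell+1}^{\varepsilon_{\ell+1}}\cdots a_{2\ell-1}^{\varepsilon_{2\ell-1}}.$$
This word has length at most $5\ell$.

Let $d$ be the last place where $\xi$ and $\eta$ differ, and let $\ell\le p<2\ell$. In $\partial u_\varepsilon(d-p)$, the letters with index greater than $p$ cancel. So this entry depends only on $\varepsilon_\ell,\dots,\varepsilon_p$. Since $\xi(d)\ne\eta(d)$, changing $\varepsilon_p$ alone changes the entry.

We choose sets $Z_p\subseteq T\setminus\{1\}$ in increasing order of $p$. The $p$th *bit* of $\varepsilon$ records whether $\partial u_\varepsilon(d-p)\in Z_p$.

Suppose that $n$ different strings of bits occur before $p$, and choose one prefix of $\varepsilon$ for each. The two extensions of a prefix give two distinct entries. A uniformly random subset of $T\setminus\{1\}$ separates these with probability $1/2$. So some choice of $Z_p$ yields at least $3n/2$ strings.

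In the end at least $(3/2)^\ell$ strings occur, and
$$(3/2)^\ell>28^{\ell/10}\ge\sum_{i\le\ell/10}\binom{\ell}{i}.$$
By the Sauer–Shelah lemma [16], a family of binary strings larger than this sum takes all possible values on some set of more than $\ell/10$ coordinates. Call these coordinates $p_1,p_2,\dots$.

Given $J$, choose $\varepsilon$ whose $p_j$th bit is 1 exactly when $j\in J$, and put
$$w(\ell,J)=x\,u_\varepsilon\,y\,u_\varepsilon^{-1}.$$
This word lies in $V\cap K_{2\ell}$ and has length at most $11\ell$.

**3. The patterns.** Fix $\ell,j,q$ and put $p=p_j$. Let $D$ be the multiple of $P$ with $0\le D+d-p<P$. Let $Z$ consist of the blocks whose coordinate $D+d-p$, counting from 0, lies in $Z_p$. Define a sequence over $\Lambda$ by
$$\zeta(i)=\partial a[i]_1\;\partial a[i-D]_2\;\eta[i],$$
and let $\zeta(\ell,j,q)$ be its image over $\Lambda(Z,q)$.

Map $\Lambda(Z,q)$ to $\Lambda_0$, kill $N_2$, identify $N_1\rtimes A$ with $N\times A$, and take the first coordinate of $N$. This sends our pattern to $\xi$, and sends the group of its background isomorphically onto $U_\eta$. So our pattern is flexible, and its relators are relators of $\xi$.

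The second factor of $\zeta(i)$ is trivial for $i<D-\rho$, and the first is trivial for $i>\rho$. Every window of radius $\ell/3$ lies in one of these two ranges. So each relator of $\xi$ in $K_{\ell/3}$ is a relator of $\zeta$. This proves (a).

**4. The orders.** Let $w=w(\ell',J)=xuyu^{-1}$. For $i\le-m$, both $x^\zeta(i)$ and $y^\zeta(i)$ are trivial, so $w^\zeta(i)=1$. For $i>-m$, the word $u$ reads only places greater than $\rho$, so
$$u^\zeta(i)=\partial u[i-D]_2\;u^\eta[i].$$
If $i>2\rho$, it follows that $w^\zeta(i)\in N_2A$. If $-m<i\le2\rho$, then $x^\zeta(i)=x^\xi[i]_1$ and $y^\zeta(i)=y^\xi[i]_1$, so $w^\zeta(i)\in\mathcal E$. This element is marked exactly when $i=0$ and $\partial u[-D]\ne1$, and its label is then $\partial u[-D]$.

By Step 1, $w^b$ has order $q$ in $\zeta(\ell,j,q)$ if $\partial u(d-p)\in Z_p$, and order 1 otherwise. For $\ell'=\ell$, this condition says that $j\in J$. For $\ell'\ge8\ell$ or $\ell'\le\ell/8$, the sequences $\xi$ and $\eta$ agree on $d-p+[\ell',2\ell')$. Then $\partial u(d-p)=1\notin Z_p$. This proves (c). ∎

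## 7. Solving the realization problem

We can now prove the main theorem.

**Theorem 7.1.** *Let $f$ be a nondecreasing unbounded function on the positive integers, with positive integer values and $f\preceq2^n$. There is a quotient $G=U\rtimes\langle t\rangle$ of $F$, where $U$ is the image of $K$ and $\langle t\rangle\cong\mathbb Z$, such that:*

*(a) $U$ is Hall's universal group.*

*(b) $C^U(t^k)$ is a single point for every $k\ne0$.*

*(c) The number $\nu(n)$ of orders of elements of $U$ of length at most $n$ satisfies $\nu\sim f$.*

*Consequently $c_G(n)=2n+\nu(n)$.*

*Proof.* Replacing $f$ by an equivalent function, we may assume $f(n)\le2^{n/20}$.

**1. The permitted orders.** List all prime powers greater than 1 as $q_1,q_2,\dots$, so that $p^k$ precedes $p^{k+1}$ and every term of odd index is prime. Put $E_j=\operatorname{lcm}(q_1,\dots,q_j)$ and $E_0=1$. Then
$$2^{j/2}\le\tau(E_j)<\tau(E_{j+1})\le2\tau(E_j).$$
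Let $j(n)$ be the largest $j$ with $\tau(E_j)\le f(n)$, and put $E(n)=E_{j(n)}$. Thus
$$f(n)/2<\tau(E(n))\le f(n),\qquad j(n)\le n/10.$$

Call $e$ *small at $n$* if, for every integer $n'\ge n$, the number $E=E(n')$ satisfies
$$e\mid E,\qquad \tau(eE)\le2\tau(E),\qquad \tau(E)\le2\tau(E/e).$$
The exponent of each prime in $E(n)$ tends to infinity. So every $e$ is small at all large $n$.

**2. The construction.** A *system* is a finite set of equations $zgz^{-1}=h$ in one unknown $z\in K$, where $g,h\in F$ and $gh^{-1}\in K$. List all systems as $\Sigma_0,\Sigma_1,\dots$.

We construct full patterns $\xi_i$ over alphabets $T_i$, with backgrounds $\eta_i$. Begin with any full pattern $\xi_0$, with $R_0=1$ and $V_{-1}=K$. Given $\xi_i$, $R_i$, and a normal subgroup $V_{i-1}$ of $K$ mapping onto $U_{\xi_i}$, proceed as follows.

(i) Apply Proposition 6.2 to $\xi_i$ and $V_{i-1}$, obtaining $b_i$ and $e_i$. Put $V_i=V(e_i)$.

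(ii) For each $j\le i$ such that $\Sigma_j$ is solvable in $G_{\xi_i}$, choose a solution $z_{i,j}\in K$. If $z_{i-1,j}$ is defined, choose it in $z_{i-1,j}V_{i-1}$. Also choose finitely many words in $V_{i-1}$ generating a copy of $T_i$ in $U_{\xi_i}$.

(iii) Choose a scale $\ell_i\ge3R_i$ for the application in (i), such that $e_i$ is small at $\ell_i/3$. Take it so large that $K_{\ell_i/3}$ contains the words chosen in (ii) and the corresponding relators $z_{i,j}gz_{i,j}^{-1}h^{-1}$.

(iv) For $i\ge1$, let $\Phi_{i-1}$ be the product of the patterns $\zeta(\ell,j,q_j)$ built from $\xi_{i-1}$, over scales $\ell_{i-1}\le\ell<\ell_i$ and $1\le j\le j(\ell)$. The factor $\Phi_{-1}$ is omitted wherever it appears.

(v) Apply Proposition 5.1 to $\xi_i\times\Phi_{i-1}$ with $r=i$. Choose the alphabet $T_{i+1}$ so that its exponent is a proper multiple of $e_i$. Then choose $R_{i+1}\ge\ell_i$ so that $\exp T_{i+1}$ is small at $R_{i+1}/2$. Let $\xi_{i+1}$ be the resulting pattern for $R=R_{i+1}$.

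By Lemma 4.2, $V_i$ maps onto $U_{\xi_{i+1}}$, so the construction continues. By Proposition 6.2(b), $V_i$ consists of relators of $\Phi_i$. We also have $e_{i-1}\mid\exp T_i\mid e_i$, and
$$\xi_{i+1}\equiv_{R_{i+1}}\eta_{i+1}\equiv_{R_{i+1}}\xi_i\times\Phi_{i-1},\qquad \Phi_i\equiv_{\ell_i/3}\xi_i.\tag{1}$$

It follows that
$$\xi_{i+2}\equiv_{\ell_i/3}\xi_{i+1}\times\Phi_i\equiv_{\ell_i/3}\xi_{i+1}.$$
So the relators in each $K_n$ stabilize. Let $G$ be the quotient of $F$ by the eventual relators. Then $U$ is locally finite, and
$$G\equiv_{\ell_{i+1}/3}\xi_{i+2}\equiv_{\ell_{i+1}/3}\xi_{i+1}\times\Phi_i.\tag{2}$$

**3. Conjugacy.** Suppose $\Sigma_j$ is solvable in $G_{\xi_i}$ for all large $i$. By (1) and (iii), $z_{i,j}$ solves it in $G_{\Phi_i}$. So does $z_{i+1,j}$, because it lies in $z_{i,j}V_i$. By (2) and (iii), $z_{i+1,j}$ then solves it in $G$.

Proposition 5.1(b) now gives (b) for $k>0$. The case $k<0$ follows by taking inverses.

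For $i\ge1$ we have $i\le\ell_{i-1}/3$, so $\xi_i\times\Phi_{i-1}\equiv_i\eta_i$. As $\eta_i$ is a factor of the background of this product, the hypothesis of Proposition 5.1(c) holds in (v). Hence tuples that match in $U$ are conjugate in $U$.

By (2), the words chosen in (ii) generate a copy of $T_{i+1}$ in $U$. The degrees of these alternating groups are unbounded, so (a) follows.

**4. The upper bound.** Let $\ell_i/3<n\le\ell_{i+1}/3$ and $w\in K_n$. Consider a factor of $\Phi_i$ or $\Phi_{i-1}$ of scale $\ell$.

If $\ell\ge3n$, then Proposition 6.2(a) shows that the order of $w$ in this factor divides $e_i$. If $\ell<3n$, then Proposition 6.2(b) shows that it divides $e_iE(3n)$.

Put $e=e_i$ if $n\le R_{i+1}$, and $e=\exp T_{i+1}$ otherwise. In both cases $e$ is small at $n$. By (2), together with (1) in the first case, the order of $w$ in $G$ divides $eE(3n)$. Therefore
$$\nu(n)\le\tau(eE(3n))\le2f(3n).$$

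**5. The lower bound.** Let $\ell$ be a power of 8 with $\ell_i\le\ell<\ell_{i+1}$. For $d\mid E(\ell)$, let $w_d=w(\ell,J)$ be the word built from $\xi_i$ with $J=\{j:q_j\mid d\}$. By Proposition 6.2(c), $w_d^{b_i}$ has order exactly $d$ in $\Phi_i$.

Put $e=e_i$ if $2\ell\le R_{i+1}$, and $e=\exp T_{i+1}$ otherwise. Then $e$ is small at $\ell$, and $w_d^e$ is a relator of $\xi_{i+1}$. In the first case this follows from (1), since $w_d\in V_{i-1}$ is a relator of $\Phi_{i-1}$.

As $2\ell\le\ell_{i+1}/3$, equation (2) shows that $w_d^e$ has order $d/\gcd(d,e/b_i)$ in $G$. Every divisor of $E(\ell)/e$ arises in this way. The order of $w_d$ determines that of $w_d^e$, so
$$\nu(11\ell)\ge\tau(E(\ell)/e)\ge f(\ell)/4.$$
Hence $\nu(88n)\ge f(n)/4$ for large $n$, and (c) follows.

Finally, by Lemma 1.1, the ball of radius $n$ meets exactly $2n$ classes outside $U$. It meets $\nu(n)$ classes inside $U$. ∎

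**Corollary 7.2.** *Up to equivalence, the conjugacy growth functions of infinite, finitely generated, elementary amenable groups are exactly the nondecreasing functions $f$ with $n\preceq f\preceq2^n$.*

*Proof.* For such an $f$, the group in Theorem 7.1 is (locally finite)-by-cyclic, hence elementary amenable, and $c_G\sim f$.

Conversely, only the linear lower bound needs proof. Consider the groups in which every finitely generated subgroup is finite or virtually maps onto $\mathbb Z$. This class contains the finite and abelian groups, and is closed under directed unions. It is also closed under extensions: a finitely generated subgroup either has infinite image in the quotient, or meets the kernel in a subgroup of finite index. By [5], these two operations produce all elementary amenable groups.

So an infinite, finitely generated, elementary amenable group $G$ has a normal subgroup $H$ of finite index with a nonzero homomorphism to $\mathbb Z$. If $h\in H$ has nonzero image, its powers are pairwise nonconjugate in $H$. Each class of $G$ contains at most $[G:H]$ of them, so $n\preceq c_G$. ∎

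Guba and Sapir also conjectured that a group of exponential growth acting faithfully and nontrivially on a tree has exponential conjugacy growth [6, Conjecture 4.1]. Our groups refute this too, although their actions fix an end.

**Corollary 7.3.** *Each group constructed in Theorem 7.1 has exponential word growth, and acts faithfully on a simplicial tree without a fixed point.*

*Proof.* A relation $a_0=w(a_1,\dots,a_n)$ in $G$ would hold in some pattern $\xi_i$, and hence in $\eta_i$. Evaluating at the last place where these sequences differ gives a contradiction. So $a_0\notin\langle a_1,a_2,\dots\rangle$.

It follows that the $2^n$ elements $a_0^{\varepsilon_0}\cdots a_{n-1}^{\varepsilon_{n-1}}$ are distinct. Each has length at most $3n$.

It also follows that $G$ is a properly ascending HNN extension of $U_+=\langle a_j:j\ge0\rangle$. The kernel of its action on the Bass–Serre tree is a normal subgroup contained in $U_+\ne U$. It is trivial because $U$ is simple. ∎

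## 8. Residually finite groups

The groups above are not residually finite. Their backgrounds, however, show that the theorem of [2] on linear groups does not extend to residually finite groups.

**Theorem 8.1.** *Let $\omega(n)\to\infty$. There is a two-generator, residually finite, elementary amenable group $H$ of exponential growth such that $c_H(n)\le n\,\omega(n)$ for infinitely many $n$.*

*Proof.* Take $G$ from Theorem 7.1 with $f(n)=n$, so that $c_G(n)\le Cn$ for some $C$. By (1), for each $n$ we have $\eta_i\equiv_nG$ for all large $i$.

For a sequence $i_1<i_2<\cdots$, let $H$ be the quotient of $F$ by the common relators of the $\eta_{i_s}$. Each $G_{\eta_i}$ is virtually cyclic, so $H$ is residually finite. It maps onto $G$, so it has exponential growth. The image of each $K_n$ in $H$ is finite, so $H$ is elementary amenable.

Suppose $i_1,\dots,i_s$ have been chosen, and let $Q$ be the finite group $U_{\eta_{i_1}\times\dots\times\eta_{i_s}}$. Choose $n_s\ge s$ with $\omega(n_s)\ge C|Q|$. The kernel of $K\to Q$ maps onto $U$, because $U$ is infinite and simple.

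By Theorem 7.1(a) and (b), conjugate elements of $G$ are conjugate under $U$. So for each pair of words of length at most $n_s$ that are conjugate in $G$, we can choose a conjugator in this kernel. Choose $i_{s+1}$ so large that these finitely many relations hold in $G_{\eta_i}$ for all $i\ge i_{s+1}$.

Two such words are then conjugate in $H$ whenever they have the same image in $Q\rtimes\langle t\rangle$. Hence
$$c_H(n_s)\le|Q|\,c_G(n_s)\le n_s\,\omega(n_s).\qquad∎$$
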